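# A Trichotomy for Recoverable Robust Optimization in the Polynomial Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In recoverable robust optimization with discrete budgeted uncertainty, a solution is fixed, an adversary raises a limited number of costs, and the solution is then repaired in a limited number of elements. Grüne and Wulf proved this problem $\Sigma_3^p$-complete for two dozen NP-hard nominal problems. They asked what happens for nominal problems that are not NP-hard, and for partition and permutation problems.

We determine the complexity for every constraint satisfaction problem with a finite language over a finite domain. The recoverable robust problem is NP-complete if all relations are Cartesian products. Otherwise it is $\Sigma_2^p$-complete if the language has a majority and a conservative Mal'tsev polymorphism, and $\Sigma_3^p$-complete in all remaining cases. The level is decided by the edges and triangles of the solution polytopes.

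The method also applies to classical polynomial-time problems. The recoverable robust versions of minimum $s$-$t$ cut, bipartite vertex cover and stable marriage are $\Sigma_3^p$-complete. That of assignment is $\Sigma_2^p$-hard, and that of shortest path is $\Sigma_2^p$-complete in series-parallel digraphs. Unless the hierarchy collapses, this rules out a compact integer program whose existence Jackiewicz, Kasperski and Zieliński left open.

## 1 Introduction

A plan made under uncertainty can often be revised once the true data are known, but only to a limited extent. *Recoverable robust optimization* [23] models this situation. For a family $\mathcal F$ of feasible sets, called the nominal problem, it asks for

$$\min_{S_1\in\mathcal F}\ \max_{c_2\in C_\Gamma}\ \min_{\substack{S_2\in\mathcal F\\ \operatorname{dist}(S_1,S_2)\le\kappa}} c_1(S_1)+c_2(S_2).$$

Here $C_\Gamma$ is the discrete budgeted uncertainty set [3], in which at most $\Gamma$ costs move from a lower to an upper value. The distance counts the added elements, the deleted elements, or both.

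**The role of the nominal problem.** The three quantifiers place the decision problem in $\Sigma_3^p$. Its exact level matters for solution methods. A compact mixed-integer program, meaning one constructible in polynomial time, puts the problem in NP. Hence $\Sigma_2^p$-hardness excludes such a program unless the polynomial hierarchy collapses [29].

Grüne and Wulf [15] proved $\Sigma_3^p$-completeness for every nominal problem that admits a special kind of reduction from 3Sat, and found such reductions for 24 problems. Their conclusion asks whether the results extend to problems that are not NP-hard, and to partition and permutation problems.

The first question concerns the most studied part of the area, and the known cases point in different directions. Recoverable robust representatives selection is only NP-complete [10]. Recoverable robust shortest path is $\Sigma_3^p$-complete for two of the three usual distances [19]. For the third distance, the existence of a compact formulation is listed as open in [18, Table 2]. We know of no earlier criterion that predicts the level.

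**Our results.** We give such a criterion for all constraint satisfaction problems $\mathrm{CSP}(\Lambda)$, where $\Lambda$ is a finite set of relations over a finite domain. The elements that carry costs are the variable-value pairs, as in the encoding of Sat in [15]. This class contains NP-hard problems, polynomial-time problems, and partition problems such as graph colouring.

We write RR-$\Pi$ for the recoverable robust version of $\Pi$. We write Adv-$\Pi$ for its adversarial problem, in which $S_1$ is part of the input.

**Theorem 1 (Trichotomy).** *Let $\Lambda$ be a finite constraint language over a finite domain with at least two elements. The following holds for each of the addition, deletion and Hamming distances.*

1. *If every relation of $\Lambda$ is a Cartesian product of unary relations, then RR-$\mathrm{CSP}(\Lambda)$ is NP-complete and Adv-$\mathrm{CSP}(\Lambda)$ is in P.*
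2. *Otherwise, if $\Lambda$ has a majority polymorphism and a conservative Mal'tsev polymorphism, then RR-$\mathrm{CSP}(\Lambda)$ is $\Sigma_2^p$-complete and Adv-$\mathrm{CSP}(\Lambda)$ is coNP-complete.*
3. *Otherwise, RR-$\mathrm{CSP}(\Lambda)$ is $\Sigma_3^p$-complete and Adv-$\mathrm{CSP}(\Lambda)$ is $\Pi_2^p$-complete.*

*In cases 2 and 3, hardness holds for nonnegative, polynomially bounded costs.*

The case of a given language can be decided by enumerating ternary operations. Case 1 is the selection problem of [10], and cases 2 and 3 are our contribution. Unless the hierarchy collapses, a compact formulation therefore exists only when no constraint couples two variables.

The three cases have a geometric meaning. We call an edge of a solution polytope *long* if its endpoints differ in at least two variables. We call a triangular face *crossing* if two variables behave on it like the two sides of an implication. Case 3 holds exactly when some instance has a crossing triangle, and case 1 exactly when no instance has a long edge. Thus one face with three vertices replaces the problem-specific reduction from 3Sat. In particular, $\Sigma_3^p$-completeness does not need a hard nominal problem: the single relation $x\le y$ suffices.

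The argument through faces also applies outside constraint satisfaction.

**Theorem 2.** *The following holds for each of the three distances.*

1. *The recoverable robust versions of minimum $s$-$t$ cut in undirected graphs, of vertex cover in bipartite graphs, and of stable marriage are $\Sigma_3^p$-complete.*
2. *Recoverable robust shortest path is $\Sigma_2^p$-complete in acyclic digraphs, and already in series-parallel digraphs. For the addition distance and nonnegative costs, it is also $\Sigma_2^p$-complete in general digraphs.*
3. *Recoverable robust assignment is $\Sigma_2^p$-hard. It is $\Sigma_2^p$-complete when costs are encoded in unary.*

*All lower bounds hold for nonnegative, polynomially bounded costs.*

All five nominal problems are solvable in polynomial time, and stable marriage and assignment are permutation problems. Part 2 answers the question of [18] in the negative, unless the hierarchy collapses.

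### 1.1 Related Work

Goerigk, Lendl and Wulf [11] proved $\Sigma_3^p$-completeness for recoverable robust independent set, vertex cover and TSP. Grüne [12] obtained similar results for other uncertainty sets, and Grüne and Wulf [15] unified the budgeted case. The recent meta-theorems of Grüne, Johannes, Orlin and Wulf [13] and of Grüne, Orlin and Wulf [14] treat adjustable and min-max regret problems, among others. All of these results start from NP-hard nominal problems.

Büsing [5] introduced the recoverable robust shortest path problem. Jackiewicz, Kasperski and Zieliński [19] proved it $\Sigma_3^p$-hard in general digraphs for the deletion and Hamming distances, by embedding the two disjoint paths problem. For acyclic digraphs they proved strong NP-hardness [20], and for series-parallel digraphs weak NP-hardness was shown in [10]. Roy [26] studied repairable solutions of Schaefer's tractable classes in a model without costs.

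The condition in case 2 is due to Bulatov and Marx [4]. They proved that it separates P from NP-complete for constraint satisfaction with global cardinality constraints. Our algorithm for the innermost minimization is a weighted relative of their dynamic program. We do not use their theorem. Our lower bounds need exact control of the distance between two unknown solutions, which the characterization by faces provides.

Several ingredients have earlier sources:

- Passing to the optimal solutions of a gadget is standard for valued constraints [8].
- Copying a gadget to make a change expensive is the blow-up idea of [15].
- Theorem 12 adapts the classical reduction from clique to partially ordered knapsack (see [9]).
- The numbers in Theorem 13 extend the use of Sidon sequences for unary knapsack interdiction by Caprara, Carvalho, Lodi and Woeginger [6].
- Condition (c) of Theorem 17 is Gurvich's criterion for read-once functions [16].

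## 2 Preliminaries

Hardness refers to polynomial-time many-one reductions; see [28] for the classes $\Sigma_k^p$ and $\Pi_k^p$. A problem is *strongly* hard if it stays hard when all numbers are polynomially bounded. For $c\colon U\to\mathbb Z$ and $S\subseteq U$, let $c(S)=\sum_{e\in S}c(e)$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

For a set $X$ of Boolean variables, $L_X$ is the set of its $2|X|$ literals. We identify an assignment with its set of true literals. We reduce from two problems.

> **$\exists\forall$-3DNF**
> **Instance:** A DNF formula $\psi(X,Y)$ with at most three literals per term.
> **Question:** Is there an assignment of $X$ under which every assignment of $Y$ satisfies $\psi$?

This problem is $\Sigma_2^p$-complete [28]. For $X=\emptyset$ it is the coNP-complete tautology problem.

> **R-Adj-Sat**
> **Instance:** A CNF formula $\varphi(X,Y,Z)$ and an integer $\Gamma\ge0$.
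> **Question:** Is there an assignment of $X$ that, for every $Y'\subseteq Y$ with $|Y'|\le\Gamma$, extends to a satisfying assignment in which all variables of $Y'$ are false?

This problem is $\Sigma_3^p$-complete [11, Theorem 1]. For $X=\emptyset$ it is $\Pi_2^p$-complete [19, Theorem 1].

A *cograph* is a graph with no induced path on four vertices. Every cograph with at least two vertices is the disjoint union or the join of two smaller cographs [7]. In a join, all edges between the two parts are present. The parts can be read off from the components of the graph or of its complement.

## 3 Framework

**Definition 3 (Nominal Problem).** A nominal problem $\Pi$ assigns to each instance $I$ a universe $\mathcal U(I)$ and a family $\mathcal F(I)\subseteq 2^{\mathcal U(I)}$ of solutions. The universe can be listed, and membership in $\mathcal F(I)$ can be tested, in polynomial time.

This is a linear optimization problem in the sense of [15], without the nominal costs and threshold, which the recoverable robust version does not use.

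A *constraint language* $\Lambda$ is a finite set of relations over a finite domain $D$ with $|D|\ge2$.

> **$\mathrm{CSP}(\Lambda)$**
> **Instances:** A nonempty set $V$ of variables, and constraints $R(v_1,\dots,v_r)$ with $R\in\Lambda$ and $v_i\in V$.
> **Universe:** The set $V\times D$ of literals.
> **Solutions:** The sets $\{(v,s(v)):v\in V\}$, where $s\colon V\to D$ satisfies all constraints.

We identify a map $s$ with its set of literals.

An operation $\mu\colon D^3\to D$ is a *polymorphism* of $\Lambda$ if applying it coordinatewise to any three tuples of a relation of $\Lambda$ gives a tuple of that relation. It then maps any three solutions of an instance to a solution. The operation is

- *majority* if $\mu(a,a,b)=\mu(a,b,a)=\mu(b,a,a)=a$ for all $a,b$;
- *Mal'tsev* if $\mu(a,b,b)=\mu(b,b,a)=a$ for all $a,b$;
- *conservative* if $\mu(a,b,c)\in\{a,b,c\}$ for all $a,b,c$.

**Definition 4 (Face).** Let $\mathcal F(I)\ne\emptyset$. The *face* of a function $h\colon\mathcal U(I)\to\mathbb Z$ is the set of solutions $S$ that minimize $h(S)$.

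These are the vertex sets of the faces of the solution polytope. If $F$ is the face of $h$, then the minimizers of a second function $h'$ within $F$ again form a face, namely that of $Bh+h'$ for large $B$. In a CSP instance, the solutions that respect given lists of allowed values form a face whenever there is such a solution.

**Definition 5 (Long Edge, Crossing Triangle).** Consider an instance of $\mathrm{CSP}(\Lambda)$. A *long edge* is a face with exactly two solutions, which differ in at least two variables. A *crossing triangle* is a face $\{s_0,s_1,s_2\}$ for which there are variables $u,v$ with
$$s_0(u)=s_1(u)\ne s_2(u),\qquad s_0(v)\ne s_1(v)=s_2(v).$$

**Example.** The three solutions $(0,0),(0,1),(1,1)$ of the constraint $u\le v$ form a crossing triangle. So do the colourings $(1,2),(1,3),(2,3)$ of a single edge, which are selected by the lists $\{1,2\}$ and $\{2,3\}$.

Every crossing triangle contains the long edge $\{s_0,s_2\}$, obtained by minimizing $[s(v)=s_2(v)]-[s(u)=s_2(u)]$ over it.

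The next lemma finds small faces inside large ones.

**Lemma 6.** *Let a face $F$ be partitioned into nonempty classes $F_1,\dots,F_k$. Suppose there are functions $h_j\colon\mathcal U(I)\to\mathbb Z$ with $h_j(S)=[S\in F_j]$ for all $S\in F$. Then some face consists of exactly one solution from each class.*

*Proof.* Let $\rho$ assign distinct powers of two to the elements of the universe, so that distinct solutions have distinct values. Let $m_j$ be the minimum of $\rho$ on $F_j$. The function $\rho-\sum_j m_jh_j$ is nonnegative on $F$ and has exactly one zero in each class. ∎

## 4 Recoverable Robust Problems

**Definition 7 (Recoverable Robust Problem).** The data are an instance $I$ of $\Pi$, integer cost functions $c_1$ and $\underline c\le\overline c$ on $\mathcal U(I)$, integers $\Gamma,\kappa\ge0$, and a threshold $t\in\mathbb Z$.

A *scenario* is a set of at most $\Gamma$ *attacked* elements. Its cost function $c_2$ equals $\overline c$ on these elements and $\underline c$ on all others. A pair of solutions $(S_1,S_2)$ is *accepted* in a scenario if
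$$\operatorname{dist}(S_1,S_2)\le\kappa\quad\text{and}\quad c_1(S_1)+c_2(S_2)\le t.$$
A solution $S_1$ is *robust* if every scenario has an accepted pair $(S_1,S_2)$. We consider three questions.

- RR-$\Pi$: is there a robust solution?
- Adv-$\Pi$: is a given solution $S_1$ robust?
- Inc-$\Pi$: given $S_1$ and a scenario, is there an accepted pair $(S_1,S_2)$?

### 4.1 Distance Measures

The *addition distance* is $|S_2\setminus S_1|$, the *deletion distance* is $|S_1\setminus S_2|$, and the *Hamming distance* is their sum. For two solutions of a CSP instance, the first two equal the number of variables that change their value. The third is twice this number.

### 4.2 Containment

**Lemma 8.** *For every nominal problem, Adv-$\Pi$ is in $\Pi_2^p$ and RR-$\Pi$ is in $\Sigma_3^p$. If Inc-$\Pi$ is in P, then Adv-$\Pi$ is in coNP and RR-$\Pi$ is in $\Sigma_2^p$.*

*Proof.* Inc-$\Pi$ is in NP. Adv-$\Pi$ adds a universal quantifier over scenarios, and RR-$\Pi$ adds an existential quantifier over $S_1$ in front of it. ∎

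In *representatives selection*, the universe is partitioned into groups, and a solution picks one element from each group. We use the following result.

**Theorem 9** (Goerigk, Lendl and Wulf [10, Theorems 1 and 2])**.** *For representatives selection, the adversarial problem is in P. The recoverable robust problem is NP-complete, even if all groups have two elements.*

### 4.3 Recoverable Robust Closure

All our lower bounds pass through one auxiliary problem, which comes with its own distance.

> **Closure**
> **Instances:** A set $N$ of nodes, a set $A$ of ordered pairs of distinct nodes called *implications*, and weights $w\colon N\to\mathbb N_0$ encoded in unary.
> **Universe:** $N\times\{0,1\}$.
> **Solutions:** The *closed* maps $x\colon N\to\{0,1\}$, that is, those with $x(i)\le x(j)$ for all $(i,j)\in A$.
> **Distance:** $d_w(x,y)=\sum_{i:\,x(i)\ne y(i)}w(i)$.

With unit weights, RR-Closure is RR-$\mathrm{CSP}(\{\le\})$ under the addition distance. With unit weights and $A=\emptyset$, it is the problem of Theorem 9 with groups of size two.

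## 5 A Face Framework for Recoverable Robust Problems

The idea is that the costs can confine both stages to any face. It is therefore enough to find a face that behaves like a Closure instance.

**Definition 10 (Realization).** Fix one of the three distances. A *realization* in $\Pi$ of a Closure instance with recovery bound $\kappa$ consists of

- an instance $I$ of $\Pi$ and a function $h\colon\mathcal U(I)\to\mathbb N_0$, whose minimum on $\mathcal F(I)$ is $h_0$,
- a bijection $x\mapsto S_x$ from the closed maps onto the face of $h$,
- an injection $f\colon N\times\{0,1\}\to\mathcal U(I)$ and an integer $\kappa'\ge 0$,

such that for all closed maps $x,y$:

**(R1)** $f(i,b)\in S_x$ if and only if $x(i)=b$;

**(R2)** $\operatorname{dist}(S_x,S_y)\le\kappa'$ if and only if $d_w(x,y)\le\kappa$.

We say that $\Pi$ *realizes* a class of Closure instances if $I,h,h_0,f,\kappa'$ and the map $x\mapsto S_x$ can be computed in polynomial time, with $h$ polynomially bounded.

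**Lemma 11.** *Suppose $\Pi$ realizes a class of Closure instances. Then RR-Closure on this class reduces to RR-$\Pi$, and Adv-Closure on this class reduces to Adv-$\Pi$. The reductions produce nonnegative costs and keep polynomially bounded costs polynomially bounded.*

*Proof.* Adding a constant $C$ to all costs and $2C|N|$ to $t$ changes nothing, so assume that the costs are nonnegative. Let $B=|t|+1$. For each $c\in\{c_1,\underline c,\overline c\}$ define
$$c'=Bh+c\circ f^{-1},$$
where the second summand is zero outside the image of $f$. Keep $\Gamma$, use the bound $\kappa'$, and set $t'=t+2Bh_0$.

If $S_1$ or $S_2$ lies outside the face of $h$, the pair costs at least $B(2h_0+1)>t'$ and is not accepted. On the face, (R1) gives $c'(S_x)=Bh_0+c(x)$. An attack outside the image of $f$ has no effect, so the scenarios of the two instances correspond. By (R2), $(S_x,S_y)$ is accepted exactly when $(x,y)$ is accepted in the corresponding scenario. Hence the robust solutions of the new instance are precisely the $S_x$ with $x$ robust. ∎

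In the next two subsections, all literals $(i,0)$ have cost zero. We write $c(i)$ for $c(i,1)$ and identify a closed map $x$ with the set $T=x^{-1}(1)$.

### 5.1 Implications Give the Third Level

**Theorem 12.** *RR-Closure is strongly $\Sigma_3^p$-hard, and Adv-Closure is strongly $\Pi_2^p$-hard.*

*Proof.* Let $(\varphi(X,Y,Z),\Gamma)$ be an instance of R-Adj-Sat. Put $n=|X|$ and $\sigma=n+1$.

We first define a graph $G$ whose vertices are divided into groups. Each variable has a group consisting of its two literals. Each clause has a group with one new vertex for each of its literals, labelled by that literal. Two vertices are adjacent if they lie in different groups and their literals are not complementary. Let $k$ be the number of groups; we may assume $k\ge2$.

A $k$-clique contains one vertex of each group, and its vertices in the variable groups form a satisfying assignment. Conversely, every satisfying assignment extends to a $k$-clique.

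**Description of the instance.** The nodes are the vertices of $G$, the edges of $G$, and a *permit* $\hat\ell$ for each $\ell\in L_X$. Every edge implies its two endpoints, and every $\ell\in L_X$ implies $\hat\ell$. The remaining data are as follows.

| node | $w$ | $c_1$ | $\underline c$ |
|---|---|---|---|
| vertex | $1$ | $\sigma(\lvert E(G)\rvert+1)$ | $0$ |
| edge | $0$ | $\sigma(\lvert E(G)\rvert+1)$ | $-\sigma$ |
| permit | $k+1$ | $1$ | $0$ |

Let $\overline c=\underline c+\sigma$ on the positive literals in the groups of $Y$, and $\overline c=\underline c$ elsewhere. Keep $\Gamma$, and set
$$\kappa=k,\qquad t=n-\sigma\tbinom k2 .$$
A scenario then amounts to a set $Y'\subseteq Y$ with $|Y'|\le\Gamma$. All numbers are polynomially bounded.

**Correctness.** Let $(T_1,T_2)$ be accepted in the scenario $Y'$. If $T_1$ contained a vertex or an edge, the total cost would be at least $\sigma>t$. So $T_1$ consists of permits. A permit weighs more than $\kappa$, so $T_2$ contains exactly the same permits.

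Let $K=T_2\cap V(G)$. Then $|K|=d_w(T_1,T_2)\le k$, and all edges in $T_2$ have both endpoints in $K$. The total cost is
$$|T_1|+\sigma\Delta-\sigma\tbinom k2,\qquad\text{where}\quad \Delta=\Bigl(\tbinom k2-|T_2\cap E(G)|\Bigr)+|K\cap Y'| .$$
Both summands of $\Delta$ are nonnegative integers. Since $\sigma>n$, acceptance forces $\Delta=0$ and $|T_1|\le n$. Thus $K$ is a $k$-clique disjoint from $Y'$. It contains one literal of each variable of $X$, and the permits of these $n$ literals lie in $T_1$. Hence $T_1$ is exactly the set of permits of the assignment $K\cap L_X$.

Conversely, let $K$ be a $k$-clique disjoint from $Y'$. Let $T_1$ be the set of permits of $K\cap L_X$, and let $T_2$ consist of $T_1$, $K$ and the edges inside $K$. Both sets are closed, their distance is $k$, and their total cost is $t$.

So the robust solutions are exactly the permit sets of those assignments of $X$ that witness a yes-instance of R-Adj-Sat. This proves the first statement. If $X=\emptyset$, then $T_1=\emptyset$ is robust if and only if the instance is a yes-instance, which proves the second. ∎

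### 5.2 Weights Alone Give the Second Level

Without implications, the last stage is a knapsack problem with unary weights, which is easy. The first two stages remain as hard as Lemma 8 allows.

**Theorem 13.** *On instances with $A=\emptyset$ and positive weights, RR-Closure is strongly $\Sigma_2^p$-hard and Adv-Closure is strongly coNP-hard.*

*Proof.* Let $\psi(X,Y)$ be an instance of $\exists\forall$-3DNF with $|X|=n$ and $|Y|=m\ge1$. Delete all contradictory terms. We may assume that every remaining term contains a literal of $Y$, since otherwise the answer is yes.

**A hypergraph.** The vertex set $W$ consists of $L_X$, $L_Y$, and $m$ new *guards* for each variable of $X$. The hyperedges are

1. the terms of $\psi$;
2. the sets $\{y,\overline y\}$ for $y\in Y$;
3. the sets $\{x,g\}$ and $\{\overline x,g\}$ for every $x\in X$ and every guard $g$ of $x$.

Put $Q=W\setminus L_X$ and $\Gamma=(n+1)m$. Call a set $\alpha\subseteq L_X$ *safe* if, for every $Q'\subseteq Q$ with $|Q'|\le\Gamma$, some hyperedge is contained in $\alpha\cup(Q\setminus Q')$.

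*Claim 1. A set $\alpha\subseteq L_X$ with $|\alpha|\le n$ is safe if and only if it is an assignment under which every assignment of $Y$ satisfies $\psi$.*

If $\alpha$ is not an assignment, it misses both literals of some $x\in X$. Let $Q'$ consist of $L_Y$ and the guards of all other variables. Then $|Q'|=2m+(n-1)m=\Gamma$, and no hyperedge is contained in $\alpha\cup(Q\setminus Q')$.

Now let $\alpha$ be an assignment. To destroy all hyperedges of types 2 and 3, the set $Q'$ must contain all $nm$ guards and a literal of each $y\in Y$. Within the budget, this happens exactly when $Q\setminus Q'$ is an assignment of $Y$, and every assignment arises in this way. A term then survives exactly when it is satisfied. This proves Claim 1.

**Description of the instance.** The nodes are the vertices and the hyperedges. Number the vertices $1,\dots,r$, and put $b=r^4+1$ and $\kappa=2b^4$. The weights are
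$$w(i)=1+ib+i^2b^2+i^3b^3\ \ \text{for a vertex } i,\qquad w(e)=\kappa-\sum_{i\in e}w(i)\ \ \text{for a hyperedge } e.$$
With $\sigma=n+1$, the costs of a node $i$ are
$$\underline c(i)=-\sigma w(i),\qquad \overline c(i)=\underline c(i)+\sigma[i\in Q],\qquad c_1(i)=\begin{cases}\sigma w(i)-1&\text{if } i\in L_X,\\ \sigma w(i)+\sigma&\text{otherwise.}\end{cases}$$
The budget is $\Gamma$, and the threshold is $t=-\sigma\kappa-n$. All numbers are polynomially bounded.

*Claim 2. A set of nodes has weight $\kappa$ if and only if it consists of one hyperedge and exactly the vertices of that hyperedge.*

For $P\subseteq W$, the digits of $w(P)$ in base $b$ are $|P|$, $\sum_{i\in P}i$, $\sum_{i\in P}i^2$ and $\sum_{i\in P}i^3$, because each of these numbers is at most $r^4$. In particular, $w(P)<b^4$, and every hyperedge weighs more than $b^4$.

So a set of weight $\kappa$ contains exactly one hyperedge $e$. Its set $P$ of vertices has the same cardinality and the same first three power sums as $e$. Since $|e|\le3$, Newton's identities give $P=e$. The converse is immediate, which proves Claim 2.

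**Correctness.** A scenario amounts to a set $Q'\subseteq Q$ with $|Q'|\le\Gamma$. The total cost of a pair $(T_1,T_2)$ is $-\sigma\kappa+\sigma\Delta-|T_1\cap L_X|$, where
$$\Delta=\bigl(\kappa-w(T_2\setminus T_1)\bigr)+w(T_1\setminus T_2)+|T_1\setminus L_X|+|T_2\cap Q'| .$$
If $d_w(T_1,T_2)\le\kappa$, all four summands are nonnegative integers. The cost is at most $t$ exactly when $\sigma\Delta\le|T_1\cap L_X|-n$, and the right-hand side is smaller than $\sigma$. Therefore the pair is accepted if and only if
$$T_1\subseteq L_X,\quad |T_1|\ge n,\quad T_1\subseteq T_2,\quad w(T_2\setminus T_1)=\kappa,\quad T_2\cap Q'=\emptyset .$$

Fix $T_1\subseteq L_X$ with $|T_1|\ge n$, and let $\alpha=L_X\setminus T_1$. By Claim 2, a suitable $T_2$ exists exactly when some hyperedge lies in $\alpha\cup(Q\setminus Q')$. So the robust solutions are the complements in $L_X$ of the safe sets of size at most $n$. Claim 1 now gives the first statement. If $X=\emptyset$, then $T_1=\emptyset$ is robust if and only if $\psi$ is a tautology, which gives the second. ∎

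### 5.3 One Face Suffices

**Theorem 14.** *If some instance of $\mathrm{CSP}(\Lambda)$ has a long edge, then $\mathrm{CSP}(\Lambda)$ realizes all Closure instances with $A=\emptyset$. If some instance has a crossing triangle, then $\mathrm{CSP}(\Lambda)$ realizes all Closure instances.*

*Proof.* Fix such an instance $I_0$, and let $g$ be its number of variables. In the second case, let $\{s_0,s_1,s_2\}$ and $u,v$ be as in Definition 5. In the first case, call the long edge $\{s_0,s_2\}$, and let $u,v$ be two variables on which its solutions differ.

Choose a function $h^{=}$ with face $\{s_0,s_2\}$ and, in the second case, a function $h^{\le}$ with face $\{s_0,s_1,s_2\}$. All solutions have the same size, so both functions can be taken nonnegative. Let $\delta\ge1$ be the number of variables other than $u$ on which $s_0$ and $s_2$ differ. All of these objects depend only on $\Lambda$.

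**Description of the instance.** Given $(N,A,w)$ and $\kappa$, put $r=g(|N|+|A|)$ and $M=r+1$. Create two variables $u_i,v_i$ for each node $i$. Add the following copies of $I_0$, in which all variables that are not mentioned are new.

- For each node $i$, add one *link copy* with $u=u_i$ and $v=v_i$, carrying $h^{=}$.
- For each node $i$, add $Mw(i)$ *weight copies* with $u=u_i$, carrying $h^{=}$.
- For each $(i,j)\in A$, add one *implication copy* with $u=u_i$ and $v=v_j$, carrying $h^{\le}$.

Let $h$ be the sum of the functions carried by the copies, and let $h_0$ be the sum of their minima over the solutions of $I_0$. Put $f(i,0)=(u_i,s_0(u))$ and $f(i,1)=(u_i,s_2(u))$.

**Correctness.** Every solution $S$ has $h(S)\ge h_0$, with equality exactly when each copy lies in its own face. In that case the link copy of $i$ is in state $s_0$ or $s_2$, and we record this as $x(i)=0$ or $x(i)=1$. The weight copies of $i$ share $u_i$ with the link copy, so they are in the same state.

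The implication copy of $(i,j)$ must be in state $s_0$, $s_1$ or $s_2$. These states correspond to $(x(i),x(j))=(0,0)$, $(0,1)$ and $(1,1)$, respectively. Hence the solutions with $h(S)=h_0$ are in bijection with the closed maps, and (R1) holds. Closed maps exist, so $h_0$ is the minimum of $h$.

Between $S_x$ and $S_y$, exactly $M\delta\, d_w(x,y)$ of the new variables in weight copies change. The instance has at most $r$ other variables, and $r<M\delta$. So (R2) holds with $\kappa'=M\delta\kappa+r$ for the addition and deletion distances, and with twice this value for the Hamming distance.

**Polynomial time.** The weights are encoded in unary, so there are polynomially many copies. Each has constant size. ∎

## 6 Languages without Crossing Triangles

It remains to show that Theorem 14 applies whenever Theorem 1 claims hardness, and that the last stage is easy when there is no crossing triangle.

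Let $F$ be a face of a CSP instance. A variable is *binary* on $F$ if it takes exactly two values on $F$. Two binary variables are *tied* if only two pairs of values occur for them on $F$. In that case each determines the other, so being tied is an equivalence relation.

**Lemma 15.** *Let $F$ be a face of an instance without a crossing triangle. Let $W$ be a set of variables that are binary on $F$, no two of them tied. Then all $2^{|W|}$ combinations of their values occur on $F$.*

*Proof.* We first observe that there is no face on which two binary variables $u,v$ take exactly three pairs of values. Suppose there were, and name the values so that the pairs are $(0,0)$, $(0,1)$ and $(1,1)$. On that face, the indicators of the three classes are
$$[s(v)=0],\qquad [s(v)=1]-[s(u)=1],\qquad [s(u)=1].$$
Lemma 6 would then give a crossing triangle.

Now suppose the statement fails. Let $W'\subseteq W$ be minimal such that some combination on $W'$ does not occur. Then $|W'|\ge2$. Name the values $0$ and $1$ so that the all-zero combination is missing. By minimality, every combination on $W'$ with exactly one $1$ occurs.

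If $|W'|=2$, then $(1,1)$ occurs as well, because the two variables are not tied. This gives exactly three pairs, a contradiction.

If $|W'|\ge3$, minimize the number of ones on $W'$ over $F$. On the resulting face, exactly the combinations with one $1$ occur. Any two variables of $W'$ then take exactly the pairs $(1,0)$, $(0,1)$ and $(0,0)$, again a contradiction. ∎

**Lemma 16.** *Some instance of $\mathrm{CSP}(\Lambda)$ has a long edge if and only if some relation of $\Lambda$ is not a Cartesian product of unary relations.*

*Proof.* If all relations are products, then every solution set and every face is a product. A product with two elements varies in only one variable.

Now let $R\in\Lambda$ not be a product, and consider the instance with one constraint $R$ on distinct variables. If it has a crossing triangle, it has a long edge. So assume that it has none.

There are $\mathbf a,\mathbf b\in R$ with $\prod_j\{a_j,b_j\}\not\subseteq R$. Otherwise we could replace coordinates one at a time, and $R$ would be the product of its projections. The set $F=R\cap\prod_j\{a_j,b_j\}$ is a face, and not all combinations of its binary variables occur. By Lemma 15, two of them, say $u$ and $v$, are tied.

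Apply Lemma 6 to the partition of $F$ by the value of $u$. This gives a face with two solutions, which differ in both $u$ and $v$. ∎

The *compatibility graph* of an instance has as vertices the literals that occur in some solution. Two distinct literals are adjacent if some solution contains both.

**Theorem 17.** *The following are equivalent.*

- **(a)** *No instance of $\mathrm{CSP}(\Lambda)$ has a crossing triangle.*
- **(b)** *$\Lambda$ has a majority polymorphism and a conservative Mal'tsev polymorphism.*
- **(c)** *For every satisfiable instance, the compatibility graph is a cograph whose maximal cliques are exactly the solutions.*

*Proof.* **(a) ⇒ (b).** We use the indicator instance of [22]. Its set of variables is $D^3$. For each $R\in\Lambda$ of arity $r$ and all $\mathbf a,\mathbf b,\mathbf c\in R$, it has the constraint
$$R\bigl((a_1,b_1,c_1),\dots,(a_r,b_r,c_r)\bigr).$$
Its solutions are the ternary polymorphisms of $\Lambda$. The conservative ones are selected by lists and include the three projections, so they form a face $F$.

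Every triple with exactly two distinct entries is a binary variable on $F$. Call its repeated entry the majority value and its other entry the minority value. Among these triples, choose one representative from each class of tied variables. By Lemma 15, some $\mu\in F$ takes the minority value on every representative.

Let a triple $\mathbf q$ be tied to the representative $\mathbf p$. There is a bijection $\tau$ between their value sets with $s(\mathbf q)=\tau(s(\mathbf p))$ for all $s\in F$. Taking the three projections for $s$ shows that $\mathbf q=(\tau(p_1),\tau(p_2),\tau(p_3))$. So $\tau$ maps the minority value of $\mathbf p$ to that of $\mathbf q$, and $\mu$ takes the minority value on $\mathbf q$ too.

Hence $\mu$ is a conservative Mal'tsev polymorphism. The same argument with majority values gives a majority polymorphism.

**(b) ⇒ (c).** First, every clique $K$ is contained in a solution; this is the argument of Baker and Pixley [2]. For $|K|\le2$ it holds by definition. For larger $K$, choose three distinct literals of $K$. By induction there are three solutions, each containing all of $K$ except possibly one of the chosen literals. The majority polymorphism maps them to a solution containing $K$. Solutions are cliques and all have the same size, so they are exactly the maximal cliques.

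Next, suppose that $q_1q_2q_3q_4$ is an induced path, and let $v_i$ be the variable of $q_i$. For $j=1,2,3$, choose a solution $s_j$ containing $q_j$ and $q_{j+1}$. Let $\mu$ be the conservative Mal'tsev polymorphism, and put $s=\mu(s_1,s_2,s_3)$. The Mal'tsev identities give
$$s(v_3)=s_1(v_3),\qquad s(v_2)=s_3(v_2).$$

If $q_1\notin s$, then conservativity gives $s(v_1)=s_j(v_1)$ for some $j\in\{2,3\}$. The solution $\mu(s_1,s,s_j)$ then agrees with $s_1$ on $v_1$ and with $s_j$ on $v_3$. It contains the nonadjacent literals $q_1$ and $q_3$, which is impossible.

If $q_4\notin s$, then $s(v_4)=s_j(v_4)$ for some $j\in\{1,2\}$. The solution $\mu(s_3,s,s_j)$ then contains $q_4$ and $q_2$, which is also impossible.

So $s$ contains both $q_1$ and $q_4$, contradicting that the path is induced.

**(c) ⇒ (a).** A crossing triangle gives a function $h$ whose minimizers among the maximal cliques are exactly three cliques $K_0,K_1,K_2$, together with vertices
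$$p\in(K_0\cap K_1)\setminus K_2,\qquad q\in(K_1\cap K_2)\setminus K_0.$$
We show by induction that no cograph has this configuration. A single vertex has only one maximal clique.

In a disjoint union, $p$ and $q$ force all three cliques into the same part, and induction applies to that part.

In a join, the minimizers are the unions of one minimizer from each part. Since there are three of them, one part has a unique minimizer, which lies in all three cliques. So $p$ and $q$ lie in the other part, and induction applies to it. ∎

**Lemma 18.** *If $\Lambda$ satisfies the conditions of Theorem 17, then Inc-$\mathrm{CSP}(\Lambda)$ is in P.*

*Proof.* A majority operation preserves every one-element unary relation. Satisfiability is decidable in polynomial time for languages with a majority polymorphism [21], and this therefore remains true when two variables are fixed. So we can compute the compatibility graph and decompose it recursively into unions and joins.

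For each graph in the decomposition and all $a,b\le|V|$, compute the least $c_2$-cost of a clique that has $a$ vertices, of which $b$ lie outside $S_1$. For a union, this is the smaller of the two entries for $(a,b)$. For a join, it is the least sum of two entries whose indices add up to $(a,b)$.

The solutions are the cliques with $a=|V|$, and $b$ determines their distance from $S_1$. So the final table decides the problem. ∎

**Proof of Theorem 1.**

*Case 1.* The solution set of an instance is a product of lists, which can be computed in polynomial time. The upper bounds thus follow from Theorem 9. For hardness, fix two values of $D$ and take an instance with variable set $N$ and no constraints. Let $h$ be $0$ on the literals with one of the two values and $1$ on all others. This realizes the Closure instances with unit weights and $A=\emptyset$, so Theorem 9 and Lemma 11 give NP-hardness.

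*Case 2.* Containment follows from Lemmas 18 and 8. By Lemma 16, some instance has a long edge. Theorems 13 and 14 and Lemma 11 give hardness.

*Case 3.* Containment follows from Lemma 8. By Theorem 17, some instance has a crossing triangle. Theorems 12 and 14 and Lemma 11 give hardness. ∎

**Examples.** Recoverable robust 2-Sat and Horn-Sat are $\Sigma_3^p$-complete, because they contain the relation $\le$. The same holds for linear equations $x+y+z=0$ over $\mathrm{GF}(2)$, which have no majority polymorphism.

Recoverable robust $k$-colouring is $\Sigma_2^p$-complete for $k=2$ and $\Sigma_3^p$-complete for $k\ge3$. The latter holds even on bipartite graphs. Indeed, if $I_0$ is a single edge, then every edge built in Theorem 14 joins a copy of $u$ to a copy of $v$.

## 7 Realizations for Various Problems

We now prove Theorem 2. By Lemma 11, each lower bound only requires a realization.

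### 7.1 Problems on the Third Level

Containment in $\Sigma_3^p$ follows from Lemma 8. Theorem 1 for the language $\{\le\}$ shows that RR-Closure is strongly $\Sigma_3^p$-hard with unit weights. So let $(N,A)$ be an instance with unit weights, and let $d(x,y)$ be the number of nodes on which $x$ and $y$ differ.

> **Bipartite Vertex Cover**
> **Instances:** A bipartite graph. **Universe:** Its vertices. **Solutions:** All vertex covers.

Take the vertex set $N\times\{0,1\}$. Add the edge $\{(i,0),(i,1)\}$ for each $i\in N$, and the edge $\{(i,0),(j,1)\}$ for each $(i,j)\in A$. The graph is bipartite.

Let $h\equiv1$ and let $f$ be the identity. Every cover has at least $|N|$ vertices. The covers of size $|N|$ are the sets $\{(i,x(i)):i\in N\}$ with $x$ closed. Take $\kappa'=\kappa$, or $\kappa'=2\kappa$ for the Hamming distance.

> **Minimum $s$-$t$ Cut**
> **Instances:** An undirected graph with vertices $s,t$. **Universe:** Its edges. **Solutions:** The sets of edges leaving a vertex set $W$ with $s\in W$ and $t\notin W$.

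We adapt Picard's reduction from closure to minimum cut [25]. Let $M=|A|+1$. For each node $i$, create a path $i_1,\dots,i_M$ and join each of its vertices to both $s$ and $t$. Join $i_1$ to $j_1$ whenever $(i,j)\in A$ or $(j,i)\in A$. Put $f(i,0)=si_1$ and $f(i,1)=i_1t$.

Start with $h=1$ on the path edges and $h=0$ elsewhere. Then, for each $(i,j)\in A$, increase $h$ by one on each of the edges $i_1j_1$, $f(i,1)$ and $f(j,0)$. Writing $x(i)=[i_1\in W]$, this implication contributes
$$|x(i)-x(j)|+x(i)+1-x(j)$$
to the value of the cut. The contribution is $3$ if $x(i)>x(j)$, and $1$ otherwise. So $h_0=|A|$, and the face of $h$ consists of the cuts that split no path and have a closed $x$.

Each node on which $x$ and $y$ differ adds $M$ edges at the terminals and deletes $M$ such edges. At most $|A|<M$ other edges change. So (R2) holds with $\kappa'=M\kappa+|A|$, or with $\kappa'=2M\kappa+|A|$ for the Hamming distance.

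> **Stable Marriage**
> **Instances:** A bipartite graph in which every vertex strictly ranks its neighbours. **Universe:** Its edges. **Solutions:** All stable matchings.

The connection between stable matchings and closed sets is classical [17], and a small case of it suffices. For each node $i$, create a complete bipartite block with men $a_i,a_i'$ and women $b_i,b_i'$. Its two perfect matchings are
$$M_{i,0}=\{a_ib_i,\ a_i'b_i'\},\qquad M_{i,1}=\{a_ib_i',\ a_i'b_i\}.$$
The men prefer their partners in $M_{i,0}$, and the women prefer their partners in $M_{i,1}$. For each $(i,j)\in A$, add a *cross edge* $a_ib_j$. Every vertex ranks its cross edges, in any order, strictly between its two block edges. Let $h$ be $1$ on cross edges and $0$ elsewhere, and put $f(i,0)=a_ib_i$ and $f(i,1)=a_ib_i'$.

A stable matching without cross edges is perfect in each block, since otherwise an unmatched man and woman of that block form a blocking pair. So it has the form $\bigcup_iM_{i,x(i)}$.

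In any matching of this form, no block edge is blocking, because in each block one side has its first choices. The cross edge $a_ib_j$ is blocking exactly when $x(i)=1$ and $x(j)=0$. Hence $h_0=0$, and the face of $h$ corresponds to the closed maps. The addition and deletion distances equal $2d(x,y)$. Take $\kappa'=2\kappa$, or $\kappa'=4\kappa$ for the Hamming distance.

This proves part 1 of Theorem 2. ∎

### 7.2 Problems on the Second Level

By Theorem 13, it suffices to realize the Closure instances with $A=\emptyset$ and positive weights. Let $N=\{1,\dots,n\}$.

> **Shortest Path**
> **Instances:** A digraph with vertices $s,t$. **Universe:** Its arcs. **Solutions:** All simple $s$-$t$ paths.

Take vertices $s=z_0,z_1,\dots,z_n=t$. Join $z_{i-1}$ to $z_i$ by two internally disjoint directed paths $P_{i,0}$ and $P_{i,1}$, each with $2w(i)$ arcs. This digraph is series-parallel.

Let $h=0$, let $S_x=\bigcup_iP_{i,x(i)}$, and let $f(i,b)$ be the first arc of $P_{i,b}$. The addition and deletion distances equal $2d_w(x,y)$. Take $\kappa'=2\kappa$, or $\kappa'=4\kappa$ for the Hamming distance. This proves hardness.

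For containment, we show that the problem Inc is in P and apply Lemma 8. For fixed $S_1$, each of the three distances is a constant plus a sum of values from $\{-1,0,1\}$ over the arcs of $S_2$. In an acyclic digraph, dynamic programming along a topological order finds the cheapest path for each value of this sum.

For general digraphs with nonnegative costs and the addition distance, Inc is in P by [27]. One computes a cheapest walk with at most $\kappa$ arcs outside $S_1$ and removes its cycles, which increases neither the cost nor the distance. This proves part 2 of Theorem 2. ∎

> **Assignment**
> **Instances:** A bipartite graph. **Universe:** Its edges. **Solutions:** All perfect matchings.

For each node $i$, take a separate cycle of length $4w(i)$. Its two perfect matchings represent the two values of $x(i)$, and $f$ picks one edge from each. Let $h=0$. The distances and $\kappa'$ are the same as for paths. If a complete bipartite graph is required, add the missing edges with $h=1$. This proves hardness.

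Now let the costs be encoded in unary, and let $m$ be the number of edges. After adding a constant to all costs, we may assume they are nonnegative. Given $S_1$ and a scenario, give each edge $e$ the weight $(m+1)c_2(e)+[e\notin S_1]$. The weight of a perfect matching determines both its cost and its distance from $S_1$.

For unary weights, a perfect matching of prescribed weight can be found in randomized polynomial time if one exists [24]. Trying all target weights and repeating gives a polynomial-time algorithm that finds an accepted pair, if there is one, with failure probability below $2^{-m}$. The algorithm checks its output, so it never accepts wrongly.

There are at most $2^m$ scenarios. As in Adleman's argument [1], a robust $S_1$ therefore has one random string that succeeds in all of them. We quantify existentially over $S_1$ and this string, and universally over the scenario. This places the problem in $\Sigma_2^p$ and proves part 3 of Theorem 2. ∎

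## 8 Conclusion

For constraint satisfaction problems, the level of the recoverable robust version is determined by faces of dimension at most two. A long edge makes it $\Sigma_2^p$-hard, and a crossing triangle makes it $\Sigma_3^p$-complete. If the respective face never occurs, the problem lies one level lower. The same two mechanisms explain the complexity of recoverable robust cuts, bipartite vertex covers, stable matchings and paths in acyclic digraphs.

Three questions are not settled here. First, for assignment with costs encoded in binary, we only place the problem between $\Sigma_2^p$-hardness and membership in $\Sigma_3^p$. A polynomial algorithm for minimum-cost exact matching would make it $\Sigma_2^p$-complete. Second, every edge of a matroid base polytope is a single exchange, so our realizations do not apply to spanning trees. Third, Theorem 1 uses variable-value pairs as the universe. For Boolean languages one can instead let a solution be its set of true variables. The three distances are then no longer equivalent, and we have not classified this variant.

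## References

[1] L. Adleman. Two theorems on random polynomial time. *FOCS*, 1978.

[2] K. A. Baker and A. F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Math. Z.* 143, 1975.

[3] D. Bertsimas and M. Sim. Robust discrete optimization and network flows. *Math. Program.* 98, 2003.

[4] A. A. Bulatov and D. Marx. The complexity of global cardinality constraints. *Log. Methods Comput. Sci.* 6(4:4), 2010.

[5] C. Büsing. Recoverable robust shortest path problems. *Networks* 59, 2012.

[6] A. Caprara, M. Carvalho, A. Lodi and G. J. Woeginger. A study on the computational complexity of the bilevel knapsack problem. *SIAM J. Optim.* 24, 2014.

[7] D. G. Corneil, H. Lerchs and L. Stewart Burlingham. Complement reducible graphs. *Discrete Appl. Math.* 3, 1981.

[8] P. Fulla and S. Živný. A Galois connection for weighted (relational) clones of infinite size. *ACM Trans. Comput. Theory* 8, 2016.

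[9] M. R. Garey and D. S. Johnson. *Computers and Intractability.* Freeman, 1979.

[10] M. Goerigk, S. Lendl and L. Wulf. Recoverable robust representatives selection problems with discrete budgeted uncertainty. *European J. Oper. Res.* 303, 2022. arXiv:2008.12727.

[11] M. Goerigk, S. Lendl and L. Wulf. On the complexity of robust multi-stage problems with discrete recourse. *Discrete Appl. Math.* 343, 2024. arXiv:2209.01011.

[12] C. Grüne. The complexity classes of Hamming distance recoverable robust problems. *LATIN*, 2024.

[13] C. Grüne, B. Johannes, J. B. Orlin and L. Wulf. Completeness in the polynomial hierarchy and PSPACE for many natural problems derived from NP. arXiv:2602.12350, 2026.

[14] C. Grüne, J. B. Orlin and L. Wulf. Linear objective problems: a complexity framework for bilevel optimization. arXiv:2611.11375, 2026.

[15] C. Grüne and L. Wulf. On the complexity of recoverable robust optimization in the polynomial hierarchy. *MFCS*, 2025. arXiv:2411.18590.

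[16] V. Gurvich. On repetition-free Boolean functions. *Uspekhi Mat. Nauk* 32, 1977.

[17] R. W. Irving, P. Leather and D. Gusfield. An efficient algorithm for the "optimal" stable marriage. *J. ACM* 34, 1987.

[18] M. Jackiewicz, A. Kasperski and P. Zieliński. Recoverable robust shortest path problem under interval budgeted uncertainty representations. arXiv:2401.05715.

[19] M. Jackiewicz, A. Kasperski and P. Zieliński. Computational complexity of the recoverable robust shortest path problem with discrete recourse. arXiv:2403.20000.

[20] M. Jackiewicz, A. Kasperski and P. Zieliński. Computational complexity of the recoverable robust shortest path problem in acyclic digraphs under interval budgeted uncertainty. arXiv:2410.09425.

[21] P. Jeavons, D. Cohen and M. C. Cooper. Constraints, consistency and closure. *Artificial Intelligence* 101, 1998.

[22] P. Jeavons, D. Cohen and M. Gyssens. How to determine the expressive power of constraints. *Constraints* 4, 1999.

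[23] C. Liebchen, M. Lübbecke, R. Möhring and S. Stiller. The concept of recoverable robustness, linear programming recovery, and railway applications. In *Robust and Online Large-Scale Optimization*, Springer, 2009.

[24] K. Mulmuley, U. V. Vazirani and V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7, 1987.

[25] J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. *Management Sci.* 22, 1976.

[26] A. Roy. Fault tolerant Boolean satisfiability. *J. Artificial Intelligence Res.* 25, 2006.

[27] O. Şeref, R. K. Ahuja and J. B. Orlin. Incremental network optimization: theory and algorithms. *Oper. Res.* 57, 2009.

[28] L. J. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.

[29] G. J. Woeginger. The trouble with the second quantifier. *4OR* 19, 2021.
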